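# Pair Annihilation Below the Critical Dimension: Two-Loop Amplitude and Proof of the ε Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below the upper critical dimension, the particle density in the reactions $A+A\to\emptyset$ and $A+A\to A$ decays as a power of time with a universal amplitude. The $\epsilon$ expansion of this amplitude has so far been formal, and known only through one loop. Here it is extended in two ways. First, the two-loop term is determined. For Lévy flights on the line it is found in closed form. For ordinary diffusion in $2-\epsilon$ dimensions it is reduced to convergent integrals, which are enclosed in narrow analytic bounds. Second, for lattice Lévy flights of index $1+\epsilon$, the expansion is proved to be asymptotic to all orders. The proof turns the truncated loop expansion into an approximate martingale of the dual voter model.

## 1. Introduction

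Peliti [1] showed in 1986 that the field theory of diffusion-limited pair reactions needs only a coupling renormalization, which can be carried out to all orders. These reactions have since been a basic test case for the renormalization group (RG) far from equilibrium; see Sec. 5.3 of Täuber's lecture notes [2]. Below two dimensions the density decays as $(Dt)^{-d/2}$. Given a fixed point, this exponent follows from dimensional analysis. The quantitative content of the theory therefore lies in the universal *amplitude*.

For $A+A\to\emptyset$ in $d=2-\epsilon$ dimensions, Lee [3] found the amplitude
$$
\frac1{4\pi\epsilon}+\frac{2\ln 8\pi-5}{16\pi}+O(\epsilon). \tag{1}
$$
He could not evaluate all two-loop graphs, and left the $O(\epsilon)$ term open. Hinrichsen and Howard [4] replaced diffusion by Lévy flights of index $\sigma$. The critical dimension is then $\sigma$, so that $\epsilon=\sigma-d$ can be made small in an actual particle system. Vernon [5] computed the corresponding one-loop amplitude. Later work has used approximate non-perturbative flow equations [6,7], or two-loop RG functions for stirred reactants [8]. To our knowledge the amplitude itself has remained at one loop.

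Rigorous asymptotics are known for nearest-neighbor walks [9] and for $\sigma\le d$ [10,11]. For $d=1<\sigma<2$, the density of coalescing stable processes is known to be a finite multiple of $t^{-1/\sigma}$, but the constant has not been determined [12,13].

Section 2 states our results and sets up the loop expansion. Section 3 computes the two-loop term. Section 4 proves that the expansion describes the particle system to every order.

## 2. Pair Reactions Below the Critical Dimension

We first define the model and state the results. We then write the loop expansion as a recursion, which serves both for the explicit calculation and for the proof.

### 2.1. Reacting Lévy flights

Let free particles relax at the rate $\omega_k=D|k|^\sigma$, and choose units with $D=1$. Denote their generator, semigroup and transition density by $L$, $P_t$ and $p_t$. Put
$$
\epsilon=\sigma-d,\qquad \bar\epsilon=\epsilon/\sigma,\qquad p_{2t}(0)=\kappa\,t^{-d/\sigma}.
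$$
Thus $\kappa=(8\pi)^{-d/2}$ for $\sigma=2$, and $\kappa=\Gamma(1+1/\sigma)/(2^{1/\sigma}\pi)$ for $d=1$. Let $\nu=1$ for coagulation and $\nu=2$ for annihilation. We shall find for the density
$$
\nu\,a(t)\simeq 2\kappa\Big[\frac1{\bar\epsilon}-\frac52+b\,\bar\epsilon+O(\epsilon^2)\Big]\,t^{-d/\sigma}. \tag{2}
$$
The first two terms are those of Lee and Vernon. The coefficient $b$ is new. For $d=1$ and $\sigma=1+\epsilon$ it is
$$
b=\pi^2-5\zeta_3+56\ln2-\frac{59}2-8Z=6.9005\ldots, \tag{3}
$$
where $\zeta_n=\zeta(n)$ and
$$
Z=\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\sum_{m=1}^n\frac1{m^2}=0.78438\ldots
$$
For $\sigma=2$ and $d=2-\epsilon$, $b$ is given exactly by (15) below, and $6.45<b<6.69$.

The rigorous statement concerns independent continuous-time walks on $\mathbb Z$. Their jump rates $j(z)$ are symmetric, summable and irreducible, and satisfy
$$
\sum_z j(z)(1-\cos kz)=|k|^\sigma\,(1+o(1)),\qquad k\to0. \tag{4}
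$$
Two particles react as soon as they occupy the same site. Initially, sites are occupied independently with probability $n_0\in(0,1]$, where $n_0<1$ in the case of annihilation.

**Theorem.** *There are real numbers $A_{-1},A_0,A_1,\ldots$ with the following property. For every $J\ge0$ there are $C_J,\epsilon_J>0$ such that, for $\sigma=1+\epsilon$ with $0<\epsilon<\epsilon_J$, for every walk satisfying (4) and for every such $n_0$,*
$$
\limsup_{t\to\infty}\Big|\,\nu\,t^{1/\sigma}a(t)-\sum_{i=-1}^{J}A_i\,\epsilon^i\,\Big|\le C_J\,\epsilon^{J+1}.
$$
*The first three terms of the series are given by (2) and (3).*

### 2.2. Regularized loop expansion

The Doi–Peliti action for coagulation at rate $g$ is formally equivalent to a Langevin equation with noise of negative variance [2]. For the density field multiplied by $g$, it reads $\partial_t\phi=L\phi-\phi^2+\xi$. We regularize only the noise, using a short time $\delta$:
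$$
\langle\xi(y,t)\,\xi(y',t')\rangle=-2g\,\delta(t-t')\int dz\,p_\delta(y-z)\,p_\delta(y'-z)\,\phi(z,t)^2 .
$$
The chain of bubbles then sums to $[\,1/g+2\int_0^\infty p_{2(\tau+\delta)}(0)e^{-s\tau}d\tau\,]^{-1}$. We choose
$$
\frac1g=2\int_0^\delta p_{2r}(0)\,dr=\frac{2\kappa\,\delta^{\bar\epsilon}}{\bar\epsilon}. \tag{5}
$$
This restores exactly the part of the bubble that the cutoff removes. As $\delta\to0$ the summed vertex is scale invariant, so (5) places the theory at its *fixed point*.

The tree-level solution for infinite initial density is $\phi=1/t$. Let $g^nv_{n,k}(t;y_1,\ldots,y_k)$ be the order-$g^n$ part of the $k$-point moment of $\phi-1/t$. Then $v_{0,0}=1$, $v_{n,0}=0$ for $n\ge1$, and $v_{n,k}=0$ for $k>2n$. Itô's formula gives
$$
v_{n,k}(t)=\int_0^t ds\,(s/t)^{2k}\,P_{t-s}^{\otimes k}S_{n,k}(s), \tag{6}
$$
with the source
$$
S_{n,k}(y)=-\sum_i v_{n,k+1}(y,y_i)-2\sum_{i<l}\int dz\,p_\delta(y_i-z)\,p_\delta(y_l-z)\,F_{n-1,k-2}(z;y_{\setminus il}).
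$$
Here $y_{\setminus il}$ omits $y_i$ and $y_l$, and
$$
F_{n,k}(t;z;y)=t^{-2}v_{n,k}(y)+2t^{-1}v_{n,k+1}(z,y)+v_{n,k+2}(z,z,y).
$$
From now on, (6) is the *definition* of the kernels, and no meaning need be attached to the noise. It is solved upward in $n$ and, for each $n$, downward in $k$.

Put $\Lambda=\ln(1/\delta)$, and write $\lesssim$ for inequalities up to constants independent of $\epsilon$ and $\delta$. For $t\le1$,
$$
|v_{n,k}|\lesssim\Lambda^nt^{-k},\qquad |F_{n,k}|\lesssim\Lambda^nt^{-k-2},\qquad|\partial_tv_{n,k}|\lesssim\Lambda^nt^{-k-1}. \tag{7}
$$
These bounds follow by induction. The first source term contributes $\Lambda^n\int_0^t(s/t)^{2k}s^{-k-1}ds$. After propagation, the second is bounded by $\Lambda^{n-1}s^{-k}p_{2(t-s+\delta)}(0)\lesssim\Lambda^{n-1}s^{-k}/(t-s+\delta)$, and its time integral gives one more factor $\Lambda$.

For the time derivative, write $t^{2k}v_{n,k}=\int_0^tP_\tau^{\otimes k}\tilde S(t-\tau)\,d\tau$ with $\tilde S(s)=s^{2k}S_{n,k}(s)$. If $k=1$, the kernel is constant in space and the derivative of this integral is $\tilde S(t)$. If $k\ge2$, then $\tilde S(0)=0$, and the preceding estimates apply to $\tilde S'$.

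The $N$-loop approximation to the coagulation amplitude is
$$
B_N=\frac1g\Big[1+\sum_{n=1}^Ng^n\,v_{n,1}(1)\Big]. \tag{8}
$$

## 3. The Amplitude to Two-Loop Order

Since $g=O(\epsilon)$, we need $v_{1,1}$ through order $\epsilon$, and $v_{2,1}$ only at $\epsilon=0$. We show that all cutoff dependence cancels, and then evaluate the remaining integrals for Lévy flights and for diffusion.

### 3.1. One-loop term

Equation (6) gives
$$
v_{1,1}(1)=2\kappa\int_0^1\frac{dt}{t^2}\int_0^tds\,s^2(t-s+\delta)^{\bar\epsilon-1}
=2\kappa\int_0^1d\tau\,(1-\tau^2+2\tau\ln\tau)(\tau+\delta)^{\bar\epsilon-1}.
$$
The first term in the last integrand combines with (5) to $2\kappa(1+\delta)^{\bar\epsilon}/\bar\epsilon$. Hence, as $\delta\to0$ and coefficient by coefficient in $\epsilon$,
$$
\frac1g+v_{1,1}(1)\to2\kappa\Big[\frac1{\bar\epsilon}-\frac2{(1+\bar\epsilon)^2}-\frac1{2+\bar\epsilon}\Big]
=2\kappa\Big[\frac1{\bar\epsilon}-\frac52+\frac{17}4\bar\epsilon+\ldots\Big]. \tag{9}
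$$
Therefore $b=17/4+c_2$, where $c_2=\lim_{\delta\to0}v_{2,1}(1)/(2\kappa)^2$ at $\epsilon=0$.

### 3.2. Two-loop graphs

Let $m$ be the mean of $\phi$, and let $C$ and $W$ be its second and third cumulants in Fourier space. Superscripts indicate the order in $g$. Write $\int_k=\int d^dk/(2\pi)^d$, $\omega_i=\omega_{k_i}$ and $\Omega=\omega_1+\omega_2+\omega_3$. To the order needed, (6) is equivalent to
$$
\begin{aligned}
\partial_tm&=-m^2-\int_kC,\\
(\partial_t+2\omega_k+4m)\,C&=2g\,e^{-2\delta\omega_k}\,\partial_tm-2\int_qW(k,q,-k-q),\\
(\partial_t+\Omega+6/t)\,W&=-2\sum_{i<l}C_iC_l-\frac{4g}t\sum_iC_i\,e^{-\delta(\Omega-\omega_i)},
\end{aligned}\tag{10}
$$
where $C_i=C(t,k_i)$. With $c_i(t)=\int_0^tds\,s^2e^{-2\omega_i(t-s+\delta)}$, the leading solutions are $C_i^{(1)}=-2g\,c_i/t^4$ and
$$
W(t_1)=\frac{8g^2}{t_1^6}\int_0^{t_1}dt\,e^{-\Omega(t_1-t)}\Big[t\sum_ic_i\,e^{-\delta(\Omega-\omega_i)}-\frac1{t^2}\sum_{i<l}c_ic_l\Big]. \tag{11}
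$$

The combinatorial factors can be checked in zero dimensions. There (10) yields $W=16g^2/(15t)$, $C^{(2)}=-14g^2/45$, and
$$
\frac mg=\frac1{gt}+\frac13+\frac{gt}{15}+\ldots
$$
This is the small-$gt$ expansion of $\sum_{n\ge1}(2n-1)e^{-n(n-1)gt}$, the exact mean for Kingman's coalescent [14].

Now set $\epsilon=0$, $\hat g=2\kappa g$ and $\Lambda_t=\ln(t/\delta)$. Then
$$
m^{(1)}=\hat g\,(\Lambda_t-\tfrac52)/t,\qquad \partial_tm^{(1)}=-\hat g\,(\Lambda_t-\tfrac72)/t^2 .
$$
The brackets have errors of order $(\delta/t)\Lambda_t$, which vanish as $\delta\to0$ even when multiplied by further logarithms. Times of order $\delta$ are suppressed by the factors $(s/t)^{2k}$ in (6).

The two-loop term obeys $(\partial_t+2/t)\,m^{(2)}=-(m^{(1)})^2-\int_kC^{(2)}$. By scaling, $t^2$ times the right-hand side depends only on $\delta/t$. Its limit is $\hat g^2c_2$, so we may evaluate it at $t=1$. Define
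$$
I=-\int_0^1\frac{s^2\ln s}{1-s}\,ds=\zeta_2-\frac54 .
$$
There are three contributions to $c_2$.

(i) The term $-(m^{(1)})^2$ and the source $\partial_tm^{(1)}$ of $C^{(2)}$ give
$$
-(\Lambda-\tfrac52)^2+(\Lambda-\tfrac72)(\Lambda-\tfrac32)-I=-1-I .
$$

(ii) The source $-4m^{(1)}C^{(1)}$ gives
$$
10I-4\int_0^1\frac{dt_1}{t_1}\,\Lambda_{t_1}\int_0^{t_1}\frac{s^2\,ds}{1-s}. \tag{12}
$$

(iii) The third cumulant contributes $2\hat g^{-2}\int_0^1dt_1\,t_1^4\int_k\int_qe^{-2\omega_k(1-t_1)}W(t_1)$. Its momentum integrals have the form
$$
\int_k\int_qe^{-2(\alpha\omega_k+\beta\omega_q+\gamma\omega_{k+q})}=\frac{\kappa^2}{Q(\alpha,\beta,\gamma)},
$$
where
$$
\frac1Q=\begin{cases}\dfrac12\displaystyle\sum_{\rm cyclic}\frac1{(\alpha+\beta)(\alpha+\gamma)}, & d=\sigma=1,\\[3mm] \dfrac1{\alpha\beta+\beta\gamma+\gamma\alpha}, & d=\sigma=2.\end{cases} \tag{13}
$$
The six terms of (11) give $4(r_1+2r_2-2r_3-r_4)$. Each $r_i$ is the integral of the following weight, divided by $Q$, over $0<s,s'<t<t_1<1$. The variable $s'$ is absent from $r_1$ and $r_2$.

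| | weight | $\alpha+\beta$ | $\alpha+\gamma$ | $\beta+\gamma$ |
|---|---|---|---|---|
| $r_1$ | $t\,s^2/t_1^2$ | $1-s$ | $1-s$ | $t_1-t+\delta$ |
| $r_2$ | $t\,s^2/t_1^2$ | $1-s$ | $1-t$ | $t_1-s$ |
| $r_3$ | $s^2s'^2/(t\,t_1)^2$ | $1+t-s-s'$ | $1-s$ | $t_1-s'$ |
| $r_4$ | $s^2s'^2/(t\,t_1)^2$ | $1-s$ | $1-s'$ | $t+t_1-s-s'$ |

Only $r_1$ needs the cutoff. With $\tau=t_1-t$, its kernel is
$$
\frac1Q=\frac1{(1-s)(\tau+\delta)}+R .
$$
The regular part is $R=1/[2(1-s)^2]$ for $d=1$, and $R=1/[(1-s)(4-4s-\tau)]$ for $d=2$. The singular part cancels the logarithm in (12), and leaves four times
$$
\int_0^1\frac{s^2ds}{1-s}\int_s^1dt_1\Big[\frac{\ln(1-s/t_1)}{t_1}-\frac{t_1-s}{t_1^2}\Big].
$$
The inner integral is $\mathrm{Li}_2(s)-\zeta_2+\ln s+1-s$. The finite part of $r_1$ is consequently
$$
\bar r_1=\frac{71}{24}-\zeta_2-2\zeta_3+\int ds\,dt\,dt_1\,\frac{t\,s^2}{t_1^2}\,R . \tag{14}
$$
Collecting (9) and (i)–(iii), we obtain in both cases
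$$
b=9\zeta_2-8+4\,(\bar r_1+2r_2-2r_3-r_4). \tag{15}
$$

### 3.3. Lévy flights in one dimension

Here the integral in (14) equals $1/12$. For the other terms, define
$$
\ell(z)=\int_0^z\frac{s^2ds}{1-s}=-\ln(1-z)-z-\frac{z^2}2,
\qquad\int_0^1\frac{\ell^2}{z^2}\,dz=\frac7{12},\qquad\int_0^1\frac{\ell^2}{z^3}\,dz=\frac58 .
$$
We treat the three terms of the cyclic sum (13) separately, labelled by their denominators.

In $r_2$, the denominators $(1-s)(1-t)$ and $(1-s)(t_1-s)$ give $1/3$ and $(I+1/3)/2$. For $(1-t)(t_1-s)$, the substitution $t=t_1z$ gives $\int\ell^2/z^2=7/12$. Hence
$$
2r_2=\frac{\zeta_2}2+\frac{11}{24}. \tag{16}
$$

In $r_4$, the denominator $(1-s)(1-s')$ gives $\int(1-z)\ell^2/z^3=1/24$. In $r_3$, the denominator $(1-s)(t_1-s')$ gives
$$
\sum_{m,n\ge3}\frac1{m^2n(m+n-1)}=\frac53+\frac{\zeta_2}2-2\zeta_3 .
$$
Thus
$$
2r_3+r_4=\frac{27}{16}+\frac{\zeta_2}2-2\zeta_3+\Sigma, \tag{17}
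$$
where $\Sigma$ collects the terms whose denominator contains $s+s'$.

To evaluate $\Sigma$, measure all times in units of $t$. The weight becomes $s^2s'^2\,T_1^{-2}T_2^{-3}$, with $s,s'\in(0,1)$ and $1<T_1<T_2$. Every term now has a factor $1/(T+1-s-s')$, where $T$ is $T_1$ or $T_2$. We integrate over $s'$ and over the other time. With $E(x)=(1+x)^2\ell(1/(1+x))$ and $\lambda(z)=\ell(z)+z^2/2$, the result is
$$
\Sigma=\int_1^\infty\!dT\int_0^1\!ds\,E(T-s)\Big[\frac{(T-1)s^2}{T^4(T-s)}+\frac{\lambda(s)-\lambda(s/T)}{T^3}+\frac{\ell(s/T)}{sT^2}\Big].
$$
At fixed $x=T-s$, the variable $z=s/T$ runs from $z_0=\max(0,1-x)$ to $z_1=1/(1+x)$. Integrating along this line gives $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$, with
$$
\begin{aligned}
\Sigma_1&=\int_0^\infty\frac{E(x)}x\,[\ell(z_1)-\ell(z_0)]\,dx,\\
\Sigma_2&=\int_0^1\varphi(z)\Big[\mathcal G(1-z)-\mathcal G\Big(\frac{1-z}z\Big)\Big]dz,\\
\Sigma_3&=\int_0^\infty\frac{E(x)\ln(1+1/x)}{2(1+x)^2}\,dx-\int_0^1E(x)\,\frac{(x^2+2x-1)\ln x+x-x^3}{2(1+x)^2}\,dx .
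\end{aligned}
$$
The part $\Sigma_3$ comes from $\lambda(s)/T^3$. The functions in $\Sigma_2$ are
$$
\varphi(z)=-\frac{(1-z)^2}z\ln(1-z)-1+\frac32z(1-z),
$$
$$
\mathcal G(x)=\int_x^\infty\frac{E(x')}{x'^2}\,dx'=\Big(\frac1x-x\Big)\ln\Big(1+\frac1x\Big)-\frac5{2x}-2\,\mathrm{Li}_2\Big(-\frac1x\Big)+1 .
$$

Each $\Sigma_i$ is a difference of two one-dimensional integrals. In $\Sigma_1$ and $\Sigma_2$ we give both a common cutoff, in $x$ and in $1-z$ respectively, and omit the logarithms that cancel in the difference. Partial fractions and integration by parts then give:

| | first integral | second integral |
|---|---|---|
| $\Sigma_1$ | $2\zeta_3-\frac34$ | $\frac34\zeta_3+\frac83\ln2-\frac{71}{48}$ |
| $\Sigma_2$ | $\frac{17}2\zeta_4+2Z-\frac{29}6\zeta_2-\frac{94}9\ln2-\frac{101}{144}$ | $\frac{17}2\zeta_4-4\zeta_2-\frac{59}8$ |
| $\Sigma_3$ | $\frac12\zeta_2-\frac14$ | $\frac89\ln2-\frac1{12}\zeta_2-\frac5{144}$ |

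The constant $Z$ enters only through
$$
\int_0^1\frac{\ln x\;\mathrm{Li}_2(-x)}{1-x}\,dx=\frac{\zeta_2^2}2-Z,
$$
which follows by expanding the dilogarithm. Adding the three differences,
$$
\Sigma=2Z+\frac54\zeta_3-\frac{\zeta_2}4-14\ln2+\frac{115}{16}=0.1435\ldots,
$$
so that $2r_3+r_4=0.24938\ldots$ Inserting (14), (16) and (17) into (15) yields (3).

### 3.4. Diffusion near two dimensions

Here we bound the convergent integrals in (15) by comparison with those just computed.

Since $0<\tau<1-s$, the kernel $R$ lies between $1/[4(1-s)^2]$ and $1/[3(1-s)^2]$. The integral in (14) therefore lies between $1/24$ and $1/18$.

In $r_2$, write $Q=Q_0-\gamma^2$ with $Q_0=(\alpha+\gamma)(\beta+\gamma)$. Because $\gamma=\tau/2\le\alpha,\beta$, we have $3Q_0/4\le Q\le Q_0$. The identity $1/Q=1/Q_0+\gamma^2/(Q_0Q)$ then gives
$$
\frac7{12}+r'\le r_2\le\frac7{12}+\frac43\,r',
$$
where $r'$ is the integral with kernel $\gamma^2/Q_0^2$. Substituting $t=t_1z$ again, and writing $Y=z-z^2/2+(1-z)\ln(1-z)$, we find
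$$
r'=\frac32\int_0^1\frac{Y\,(Y-z^3/6)}{z^3}\,dz=3\zeta_3-\frac{43}{12}.
$$

Finally, the ratio of the second kernel in (13) to the first is
$$
1-\frac{\alpha\beta\gamma}{(\alpha+\beta+\gamma)(\alpha\beta+\beta\gamma+\gamma\alpha)}\in\Big[\frac89,1\Big].
$$
Hence $2r_3+r_4$ lies between $8/9$ times its Lévy value and that value itself.

Together these bounds give $6.45<b<6.69$. By (2), the term missing from Lee's formula (1) is
$$
\frac\epsilon{16\pi}\Big[\frac12\ln^28\pi-\frac52\ln8\pi+b\Big], \tag{18}
$$
and its coefficient lies between $0.071$ and $0.077$.

## 4. The Expansion Is Asymptotic

We now prove the theorem, so $d=1$ and $\sigma=1+\epsilon\le3/2$. We build a functional of the dual voter model from the kernels (6), and show that a small correction makes it almost a martingale. This identifies the amplitude with $B_N$, up to an arbitrarily high power of $\epsilon$. At the end we remove the cutoff.

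Correctors are a standard tool in averaging theory, and were applied to coagulating particles by Hammond and Rezakhanlou [15]. Replacing the voter model's branching rate by a local average goes back to Cox, Durrett and Perkins [16]. The additional ingredient here is a test functional that makes the replacement accurate to every order in $\epsilon$.

### 4.1. Duality and a priori bounds

Let $\rho(t)$ be the density of coalescing walks started from the full lattice. Let $\eta_t$ be the *voter model* started from $\{0\}$, in which site $x$ copies site $x+z$ at rate $j(z)$. The standard dualities [17] give
$$
\rho(t)=\mathbb P(\eta_t\ne\emptyset),\qquad \nu\,a(t)=\mathbb E\big[1-(1-\nu n_0)^{|\eta_t|}\big]. \tag{19}
$$
By additivity, the voter model started from $n$ sites survives until time $t$ with probability at most $n\rho(t)$.

Fix $J$ and put
$$
t_0=\epsilon^{2J+4},\qquad N=5J+11,\qquad \Pi=(\epsilon t_0)^{-2N-4}.
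$$
Choose $K=K(J)$ so large that $\Pi\,\epsilon^{K/4}\le\epsilon^{J+1}$, and take any $\delta\in[\epsilon^{4K},\epsilon^K]$. For small $\epsilon$, the coupling $g$ is then comparable to $\epsilon$, and $g\Lambda$ is small.

Rescale space by $h$ and time by $h^\sigma$, and write $\int dx=h\sum_x$. We use (5) and (6) with the rescaled lattice kernel $p_t$. All estimates below hold once $h$ is small enough, depending on $\epsilon$, $\delta$ and the walk. The constants implied by $\lesssim$ depend only on $J$.

By the local limit theorem [18], $p_t$ converges to the stable density as $h\to0$, uniformly and in $L^1$, and locally uniformly in $t>0$. Also $p_t(0)=O(t^{-1/\sigma})$ by (4). Hence (7) holds on the lattice, and $g$ converges to its continuum value. Moreover,
$$
\int|p_t(x+z)-p_t(x)|\,dx\lesssim\delta^{1/4}\qquad(|z|\le2\delta^{1/2},\ \ \delta^{1/4}\le t\le1), \tag{20}
$$
$$
\int_{|x|>\delta^{1/2}}p_r(x)\,dx\lesssim\delta^{1/4}\qquad(r\le\delta). \tag{21}
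$$
In (21), Lévy's maximal inequality reduces the claim to $r=\delta$, where the stable tail is of order $\delta^{1-\sigma/2}$.

Let $u_t$ be the indicator function of the rescaled voter cluster, and let $M=\int u$ be its mass. Put $\mathsf N=h^{-1}\mathbb E$ and $\rho_h(t)=h^{-1}\rho(th^{-\sigma})$. Then $\mathsf N[M_t]=1$ and $\mathsf N[M_t>0]=\rho_h(t)$. We need two crude bounds:
$$
\mathsf N[M_1^2]\lesssim1,\qquad\rho_h(t)\lesssim\frac1{\epsilon t}\quad\text{for fixed }t\le1. \tag{22}
$$

Let $G_t(z)=\int_0^tp_{2r}(z)\,dr$, and let $H_t(z)$ be the probability that two walks at distance $z$ meet by time $t$. Decomposing at the first meeting gives
$$
G_t(z)/G_t(0)\le H_t(z)\le G_{2t}(z)/G_t(0).
$$
By duality, $\mathsf N[M_1^2]=\int H_1\le2/G_1(0)$. This is the first bound.

For the second we follow Bramson and Griffeath [9], in unscaled units. By the lower bound on $H_t$, two walks within a large distance $l$ meet by time $l^\sigma$ with probability at least $c\epsilon$. Divide the lattice into blocks of length $l\ge2/\rho(t)$, and pair the particles within each block. The pairs have density at least $\rho(t)/4$. The number of survivors is subadditive in the initial set, so
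$$
\rho(t+l^\sigma)\le(1-c\epsilon/4)\,\rho(t).
$$
Thus $\rho\to0$, and halving a small density $\rho$ takes a time $\lesssim\epsilon^{-1}\rho^{-\sigma}$. Summing over successive halvings gives $\limsup t^{1/\sigma}\rho(t)\lesssim1/\epsilon$, which implies the second bound.

Finally, we need the voter generator $\mathcal L$. Primes denote functional derivatives, such as $V'(x)=h^{-1}\partial V/\partial u(x)$. Let $2q(x)/h$ be the flip rate at $x$. Taylor's formula gives
$$
\mathcal LV=\mathcal DV+\int q(x)\,V''(x,x)\,dx+O\Big(h\sup|V'''|\int q\Big),\qquad\mathcal DV=\int(Lu)\,V' . \tag{23}
$$
Applying this to $V=M^2$ and using (22), we get
$$
\mathsf N\int_0^1dt\int q\lesssim1 . \tag{24}
$$

### 4.2. The test functional and its regularity

For integrable $u$ with $0\le u\le1$, define
$$
V_t(u)=e^{-M/(gt)}\sum_{n=0}^N\sum_{k=0}^{2n}\frac{(-1)^kg^{n-k}}{k!}\,\big\langle v_{n,k}(t),u^{\otimes k}\big\rangle .
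$$
This is the truncated loop expansion of $\langle e^{-\int\phi u/g}\rangle$. Put $f_t(x;u)=V_t''(x,x)$. It is given by the same sum, with $v_{n,k}$ replaced by $g^{-2}F_{n,k}(x;\cdot)$.

Write $\bar u=P_\delta u$. Comparing powers of $u$ and $g$, the recursion (6) is equivalent to the vanishing of $\partial_tV-\mathcal DV-g\int(u-\bar u^2)f$ at every order retained in $V$. The only unmatched term is the part of $g\int\bar u^2f$ with $n=N$. Since $\int\bar u^2\le M$, the bounds (7) give
$$
\Big|\partial_tV-\mathcal DV-g\int(u-\bar u^2)f\,\Big|\lesssim g^{N-1}\Lambda^Nt^{-2}M\lesssim\epsilon^{J+1}M\qquad(t_0\le t\le1). \tag{25}
$$
In the same range of $t$, the quantities $f$, $\partial_tf$, $f'$ and $Mf''$ are all $\lesssim\Pi$.

We also need that $f$ hardly changes when $u$ is displaced by a short distance:
$$
|f_t(x+z;P_ru)-f_t(x;u)|\lesssim\Pi\,\delta^{1/4}\qquad(r\le\delta,\ \ |z|\le\delta^{1/2}). \tag{26}
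$$
To prove this, consider for kernels in $k$ variables the norm
$$
\|F\|=\sup\int|F|\,w_1(y_1)\cdots w_k(y_k),
$$
with the supremum over functions $0\le w_i\le1$ satisfying $\int w_i\le1$. It is invariant under translation of each variable, and is at most $\sup|F|$. We claim that, for $k\ge1$ and shifts $|\theta_i|\le2\delta^{1/2}$,
$$
\|F_{n,k}(t;0;\cdot+\theta)-F_{n,k}(t;0;\cdot)\|\lesssim\Lambda^n\delta^{1/4}t^{-k-3}. \tag{27}
$$

The case $n=0$ is trivial, and we proceed by induction. The kernel $F_{n,k}$ consists of three terms $t^{i-2}v_{n,k+i}$, in which $i=0,1,2$ variables are *pinned* at the origin. Insert (6) for each term, and apply $P_{t-s}$ to the pinned variables first.

With one exception, every resulting source has norm $\lesssim\Lambda^ns^{-k-i-1}$ as a function of the $k$ free variables. For the first source term this is (7). For a noise term with at least one free leg, it holds because the integral of $p_\delta$ over that leg is one.

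The free variables are then smoothed by $P_{t-s}^{\otimes k}$. For $t-s\ge\delta^{1/4}$, the shift produces a factor $\delta^{1/4}$ by (20). The remaining range of $s$ has length at most $\delta^{1/4}$. All these terms therefore obey (27).

The exception is the term in which both noise legs are pinned:
$$
-2\int_0^tds\,(s/t)^{2k+4}\int dz\,p_{t-s+\delta}(z)^2\,P_{t-s}^{\otimes k}F_{n-1,k}(s;z;\cdot).
$$
It is a superposition of translates of $F_{n-1,k}(s;0;\cdot)$, with total weight $\lesssim1/(t-s+\delta)$ at time $s$. The induction hypothesis gives (27) for this term too, at the cost of one factor $\Lambda$.

Now $\langle F(x+z;\cdot),(P_ru)^{\otimes k}\rangle$ is the average of $\langle F(x;\cdot+\theta),u^{\otimes k}\rangle$ over independent shifts $\theta_i=X_i-z$, where $X_i$ has density $p_r$. By (21), all shifts are admissible in (27) except with probability $\lesssim\delta^{1/4}$. The function $u/(1+M)$ is an admissible weight $w_i$, and $(1+M)^ke^{-M/(gt)}\lesssim1$. This proves (26).

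### 4.3. The corrector

Equations (23) and (25) differ in that the true rate $q$ stands in place of $g(u-\bar u^2)$. We compensate for this by the *corrector*
$$
\Gamma_t(u)=g\int_0^\delta dr\int dx\;P_ru(x)\,[1-P_ru(x)]\,f_t(x;P_ru).
$$
It is small: $|\Gamma|+|\partial_t\Gamma|\lesssim\Pi\delta M$. Its derivatives have two useful properties.

First, the integrand depends on $u$ only through $P_ru$, so $\mathcal D$ acts on it as $d/dr$. On voter configurations $u(1-u)=0$, and the boundary term at $r=0$ vanishes. Thus $\mathcal D\Gamma=g\int(\bar u-\bar u^2)f(x;\bar u)\,dx$, and
$$
\mathcal D\Gamma-g\int(u-\bar u^2)f(x;u)
=g\int(\bar u-\bar u^2)\,[f(x;\bar u)-f(x;u)]+g\int u\,(P_\delta f-f).
$$
By (26) and (21), this is $\lesssim\Pi\delta^{1/4}M$ in absolute value.

Second,
$$
\Gamma''(y,y)=-2g\int_0^\delta dr\int dx\,p_r(x-y)^2f(x;P_ru)+O(\Pi\delta).
$$
The error contains the terms in which a derivative falls on $f$. By the choice (5) of the coupling, $2g\,p_r(x-y)^2dx\,dr$ is a *probability measure*. Its mass on $|x-y|>\delta^{1/2}$ is $\lesssim\delta^{1/4}$, by (21) and $\int_0^\delta p_r(0)\,dr\le1/g$. Hence (26) gives
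$$
|V''(y,y)+\Gamma''(y,y)|\lesssim\Pi\,\delta^{1/4}.
$$
The corrector therefore cancels the coefficient of $q$ in (23).

The third derivatives of $U=V+\Gamma$ are bounded uniformly in $h$. Combining (23), (25) and the last two estimates, we have for $t_0\le t\le1$
$$
|(\mathcal L-\partial_t)\,U_t|\lesssim\epsilon^{J+1}\Big(M+\int q\Big).
$$

Apply Dynkin's formula to $1-U_{1-s}(u_s)$ for $0\le s\le s_0:=1-t_0$. This is legitimate because $U$ is bounded and the total jump rate is at most proportional to the cluster size. By (24) and $\mathsf N[M_s]=1$, the accumulated error is $O(\epsilon^{J+1})$. The corrector contributes $O(\Pi\delta)$ at both endpoints. The initial configuration has mass $h$, so $h^{-1}[1-V_1(u_0)]=B_N+O(h)$. We conclude that
$$
\mathsf N\big[1-V_{t_0}(u_{s_0})\big]=B_N+O(\epsilon^{J+1}). \tag{28}
$$

### 4.4. From the functional to the density

Put $\mu=M_{s_0}/(gt_0)$ and $\Phi=\mathsf N[1-e^{-\mu/2}]$. By (7),
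$$
V_{t_0}=e^{-\mu}(1+\chi),\qquad|\chi|\lesssim g\Lambda\,\mu(1+\mu)^{2N}.
$$
Since $g\Lambda$ is small, $V_{t_0}\le e^{-\mu/2}$. Moreover, $V_{t_0}$ can be negative only if $|\chi|>1$, and in that case $|V_{t_0}|\le e^{-\mu}|\chi|^{J+3}\lesssim\epsilon^{J+2}$. Together with (22) and (28), this gives
$$
\Phi-O(\epsilon^{J+1})\le B_N\le\rho_h(s_0)+O(\epsilon^{J+1}). \tag{29}
$$

For the opposite direction, let $t_*=t_0^{1/2}=\epsilon^{J+2}$. A cluster of mass $M$ survives a further time $t_*$ with probability at most $\min(1,\rho_h(t_*)M)$. By concavity,
$$
\min\big(1,\rho_h(t_*)M_{s_0}\big)\le\frac{1-e^{-\mu/2}}{1-\exp\{-1/[2gt_0\,\rho_h(t_*)]\}} .
$$
By (22), $gt_0\,\rho_h(t_*)\lesssim t_*$. The denominator therefore differs from one by an exponentially small amount, and
$$
\rho_h(s_0+t_*)\le\Phi+O(\epsilon^{J+1}). \tag{30}
$$

Let $h\to0$, and recall that $s^{1/\sigma}\rho_h(s)$ equals $t^{1/\sigma}\rho(t)$ at $t=sh^{-\sigma}$. Both $s_0$ and $s_0+t_*$ are $1+O(\epsilon^{J+2})$, while $B_N\lesssim1/\epsilon$. So (29) and (30) show that the lower and upper limits of $t^{1/\sigma}\rho(t)$ both equal $B_N+O(\epsilon^{J+1})$. The same then holds for $\Phi$ and $\rho_h(s_0)$. Here $B_N$ has its continuum value; the convergence of $B_N$ is justified in Sec. 4.5.

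It remains to pass from $\rho$ to $a$, as in Arratia's treatment of annihilating walks [19]. We have $|1-\nu n_0|<1$ and $|\eta|=M/h$. For small $h$, therefore, $|1-\nu n_0|^{|\eta|}\le e^{-\mu/2}$. By (19), the rescaled difference between $\nu a$ and $\rho$ at time $s_0$ is at most
$$
\mathsf N\big[e^{-\mu/2};\,M_{s_0}>0\big]=\rho_h(s_0)-\Phi=O(\epsilon^{J+1}).
$$
Thus, uniformly for $\delta\in[\epsilon^{4K},\epsilon^K]$,
$$
\limsup_{t\to\infty}\big|\nu\,t^{1/\sigma}a(t)-B_N\big|\lesssim\epsilon^{J+1}. \tag{31}
$$

### 4.5. Removing the cutoff

Iterating (6) in Fourier space expresses $v_{n,1}(1)$ as a finite signed sum of graphs. Each graph is an integral over times and $n$ loop momenta. Its integrand is a positive weight, independent of $\sigma$, times $e^{-X}$. Here $X=\sum_l\tau_l\,\omega_{k_l}$ is a sum over lines, with $\tau_l\le2$.

Cutting one outgoing line at each noise vertex leaves a tree. The momenta $q_i$ of the cut lines may therefore serve as loop momenta, and $X\ge\delta\sum_i\omega_{q_i}$. By (4) and irreducibility, the rescaled lattice dispersion is bounded below by a multiple of $|k|^\sigma$. Dominated convergence now gives the continuum limit of $B_N$ used above.

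In the continuum, each $\sigma$-derivative of $X$ inserts a factor $\ln|k_l|$. For $|k_l|\le1$ the resulting terms are bounded. For $|k_l|>1$ we have $\ln|k_l|\lesssim\Lambda+\ln(2+X)$. Consequently
$$
|\partial_\sigma^{\,i}e^{-X}|\lesssim\Lambda^ie^{-X/2}.
$$
The induction behind (7) also bounds the sum of all graphs with positive signs and with $X$ halved. Hence $|\partial_\sigma^{\,i}v_{n,1}(1)|\lesssim\Lambda^{n+i}$. Taylor expansion of (5) and (8) yields
$$
B_N=\sum_{i=-1}^JA_i(\delta)\,\epsilon^i+O(\epsilon^{J+1}\Lambda^{J+2}), \tag{32}
$$
where $A_i(\delta)$ depends neither on $\epsilon$ nor on $J$.

The coefficients converge as $\delta\to0$ because the particle density does not depend on $\delta$. Take $\delta$ small, $\delta'\in[\delta/2,\delta]$, and $e=\delta^{1/(2K)}$. For every $\epsilon\in[e,2e]$, both cutoffs are admissible in (31). Choosing any walk of index $1+\epsilon$, we get from (31) and (32)
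$$
\Big|\sum_{i=-1}^J[A_i(\delta)-A_i(\delta')]\,\epsilon^i\Big|\lesssim e^{J+1/2}\qquad\text{for all }\epsilon\in[e,2e].
$$
All norms on Laurent polynomials of fixed degree in $\epsilon/e$ are equivalent. Therefore $|A_i(\delta)-A_i(\delta')|\lesssim e^{J+1/2-i}$. Summing over dyadic cutoffs, the limits $A_i=\lim_{\delta\to0}A_i(\delta)$ exist, and $|A_i(\delta)-A_i|\lesssim e^{J+1/2-i}$.

Now set $\delta=\epsilon^{2K}$ in (31) and (32). This gives the asserted expansion with error $O(\epsilon^{J+1/2})$. Applying it with $J+1$ in place of $J$ improves the error to $O(\epsilon^{J+1})$. The limits $A_{-1}$, $A_0$ and $A_1$ were computed in Sec. 3. This completes the proof. ∎

## 5. Concluding Remarks

For reacting Lévy flights on the line, the RG series for the density amplitude is now a proven asymptotic expansion. Its coefficients are independent of the microscopic jump rates and of the initial density. The proof also shows that the cutoff dependence cancels at every order, without any analysis of subdivergences.

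The new coefficient can be compared with the exactly known case $d=1$, $\sigma=2$. There $\bar\epsilon=1/2$, the coagulation density is $(2\pi t)^{-1/2}$ [9], and the bracket in (2) equals one. The reciprocal of the bracket has the expansion
$$
\bar\epsilon\,\Big[1+\frac52\,\bar\epsilon+\Big(\frac{25}4-b\Big)\bar\epsilon^2+\ldots\Big].
$$
Truncated at one loop, this gives $0.89$ for the bracket. At two loops it gives $0.96$ with the Lévy coefficient (3), and between $0.90$ and $0.94$ with the diffusive one. This extrapolation is not covered by the theorem.

Three limitations remain. We have not shown that the series converges or is Borel summable. The result (18) concerns non-integer dimension, so it has the same formal status as Lee's formula (1). Finally, the diffusive coefficient $b$ is determined exactly by (15), but we have only bounded it and have not reduced it to known constants.

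## References

[1] L. Peliti, *Renormalisation of fluctuation effects in the A + A → A reaction*, J. Phys. A **19**, L365 (1986).

[2] U. C. Täuber, *Renormalization group: applications in statistical physics*, Nucl. Phys. B Proc. Suppl. **228**, 7 (2012); arXiv:1112.1375.

[3] B. P. Lee, *Renormalization group calculation for the reaction kA → ∅*, J. Phys. A **27**, 2633 (1994).

[4] H. Hinrichsen and M. Howard, *A model for anomalous directed percolation*, Eur. Phys. J. B **7**, 635 (1999).

[5] D. C. Vernon, *Long range hops and the pair annihilation reaction A + A → ∅: renormalization group and simulation*, Phys. Rev. E **68**, 041103 (2003).

[6] A. A. Winkler and E. Frey, *Long-range and many-body effects in coagulation processes*, Phys. Rev. E **87**, 022136 (2013).

[7] I. Homrighausen, A. A. Winkler, and E. Frey, *Fluctuation effects in the pair-annihilation process with Lévy dynamics*, Phys. Rev. E **88**, 012111 (2013).

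[8] M. Hnatič, J. Honkonen, and T. Lučivjanský, *Two-loop calculation of anomalous kinetics of the reaction A + A → ∅ in randomly stirred fluid*, Eur. Phys. J. B **86**, 214 (2013).

[9] M. Bramson and D. Griffeath, *Asymptotics for interacting particle systems on $\mathbb Z^d$*, Z. Wahrsch. verw. Gebiete **53**, 183 (1980).

[10] H. He, *Rescaled Lotka–Volterra models converge to super stable processes*, arXiv:0809.4520.

[11] J. Yu, *Sharp asymptotics for N-point correlation functions of coalescing heavy-tailed random walks*, arXiv:2505.05000.

[12] S. N. Evans, B. Morris, and A. Sen, *Coalescing systems of non-Brownian particles*, Probab. Theory Relat. Fields **156**, 307 (2013).

[13] T. Mountford, K. Ravishankar, and G. Valle, *A construction of the stable web*, arXiv:1803.06739.

[14] S. Tavaré, *Line-of-descent and genealogical processes, and their applications in population genetics models*, Theor. Popul. Biol. **26**, 119 (1984).

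[15] A. Hammond and F. Rezakhanlou, *The kinetic limit of a system of coagulating Brownian particles*, Arch. Ration. Mech. Anal. **185**, 1 (2007).

[16] J. T. Cox, R. Durrett, and E. A. Perkins, *Rescaled voter models converge to super-Brownian motion*, Ann. Probab. **28**, 185 (2000).

[17] D. Griffeath, *Additive and cancellative interacting particle systems*, Lecture Notes in Mathematics **724**, Springer (Berlin, 1979).

[18] I. A. Ibragimov and Yu. V. Linnik, *Independent and stationary sequences of random variables*, Wolters-Noordhoff (Groningen, 1971), Chap. 4.

[19] R. Arratia, *Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$*, Ann. Probab. **9**, 909 (1981).
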